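\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools, enumitem, hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\DeclareMathOperator{\supp}{supp}

\title[Characterizing the excess growth rate]{A Short Proof of the Chain Rule Characterization of the Excess Growth Rate}
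\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell and Wong proved that a chain rule, num\'eraire invariance, permutation invariance, two support conditions and Lebesgue measurability determine the excess growth rate up to a constant factor. We give a proof of about one page under the same hypotheses. Grouping an $n \times 2$ array of assets by rows and by columns yields a single identity. One substitution in it shows that the unknown functional is the Jensen gap of an explicit function, and a second shows that this function turns products into sums. The only functional equation to be solved is Cauchy's, and zero weights need no separate analysis. The characterization of relative entropy on the open simplex, on which the original proof rests, follows as a by-product.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
The excess growth rate measures how far the log return of a portfolio exceeds the average log return of its holdings. The principal theorem of Campbell and Wong \cite[Section 3.1, Characterization I]{CW25} singles it out by its behavior when portfolios are combined into larger ones. In this note, we:
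\begin{itemize}
\item prove that theorem, in full, from one identity; and
\item use the same identity to recover the characterization of relative entropy that served as the main ingredient in \cite{CW25}.
\end{itemize}

We keep the notation of \cite{CW25}. For $n \geq 1$, let $\Delta_n$ be the set of probability vectors in $\R^n$, and let $\Delta_n^\circ$ consist of those with positive entries. Write $\supp(\bR) \coloneqq \{i : R_i > 0\}$, let $\langle \cdot, \cdot \rangle$ be the Euclidean inner product, and put
\[
\cD_n \coloneqq \{(\bpi, \bR) \in \Delta_n \times [0, \infty)^n : \supp(\bpi) \subset \supp(\bR)\}.
\]

\begin{definition}[Excess growth rate]
The excess growth rate of $(\bpi, \bR) \in \cD_n$ is
\[
\Gamma(\bpi, \bR) \coloneqq \log \langle \bpi, \bR \rangle - \sum_{i \in \supp(\bpi)} \pi_i \log R_i.
\]
\end{definition}

One thinks of $\pi_i$ as the fraction of wealth held in asset $i$ and of $R_i$ as its gross return, so that the portfolio returns $\langle \bpi, \bR \rangle$. The notion goes back to Fernholz and Shay \cite{FS82}; the form above and its chain rule appear in the work of Pal and Wong \cite{PW13}.

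\subsection{Summary of results and organization}
Section \ref{sec:properties} lists the axioms and checks them for $\Gamma$. Section \ref{sec:characterization} proves that every family $G$ satisfying them is a multiple of $\Gamma$ (Theorem \ref{thm:main}). The idea is that the logarithm underlying $G$ can be written down at the outset, as
\[
L(t) = 3\,G\big((\tfrac13, \tfrac23), (2t, 1)\big) - 3\,G\big((\tfrac13, \tfrac23), (2, t)\big).
\]
Lemma \ref{lem:key} expresses $G(\bpi, \bX) - G(\bpi, \bY)$ in terms of $L$, and the theorem is read off from that formula. We quote only two textbook facts, both of which are also used in \cite{CW25}:
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item\label{F1} If $f$ is Lebesgue measurable on a product $U \times V$ of open subsets of Euclidean spaces, then $f(\cdot, z)$ is Lebesgue measurable for almost every $z \in V$ \cite[Theorem 2.39]{F99}.
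\item\label{F2} If $L : (0, \infty) \to \R$ is Lebesgue measurable and $L(xy) = L(x) + L(y)$ for all $x, y > 0$, then $L = c \log$ for some $c \in \R$ \cite[Corollary 1.1.11]{L21}.
\end{enumerate}
The other two characterizations in \cite{CW25} concern different axioms and are not treated here. Section \ref{sec:conclusion} closes with two questions.

\subsection{Chain rules and axiomatic characterizations} \label{sec:literature}
The proof in \cite{CW25} converts $G$ into a divergence on the open simplex and identifies that divergence with a multiple of relative entropy. This requires solving a functional equation in four variables, by means of a theorem of Ebanks, Kannappan and Ng \cite{EKN87} and the classification of the measurable solutions of the fundamental equation of information \cite{AD75}. Further lemmas then carry the result to the boundary. For the theory of information measures on open domains, see also \cite{ESS98, GM13}. None of this is needed below.

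The closest antecedent of our method is Leinster's short characterization of relative entropy \cite{L19}. Adapting an argument of Baez and Fritz \cite[Lemma 4.2]{BF14}, he evaluates a pair of distributions on $2n$ points in two ways, and we borrow that device. In his array the two columns have weights $(1, 0)$, and the logarithm is found among the values of the divergence at those weights. Here the axioms force $G((1,0), \cdot) = 0$, so these values carry no information; Campbell and Wong point to this reliance on the boundary as their reason for taking another route \cite[Appendix B]{CW25}. What we add is the use of two unequal \emph{positive} weights, with returns scaled so that the one unwanted term is symmetric and can be cancelled by subtraction.

Hu and Wang \cite{HW26} recently showed that law invariance and a binary decomposition principle characterize Jensen gaps on the simple random variables of an atomless probability space. As a separate step, they identify the generator under scaling or translation invariance. Their representation covers arbitrary generators, which ours does not. To reach Theorem \ref{thm:main} along those lines, one would pass to a functional of laws, establish the general representation, and then determine the scale invariant gaps as in \cite[Section 3.2]{CW25}. By using num\'eraire invariance from the start, we obtain the representation and Cauchy's equation from the same identity. Finally, $\Gamma$ is known in economics as the mean log deviation, and characterizations of it by decomposability, under stronger regularity assumptions, go back to Bourguignon \cite{B79} and Shorrocks \cite{S80}.

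\section{Excess growth rate: axioms and properties} \label{sec:properties}
The axioms and the two routine observations in this section are from \cite{CW25}. We include the proofs so that the note is self-contained.

Let $(\bpi, \ba) \in \cD_n$, and let $(\bp^i, \bR^i) \in \cD_{k_i}$ for $i = 1, \ldots, n$. Write $\bp = (\bp^1, \ldots, \bp^n)$, $\bR = (\bR^1, \ldots, \bR^n)$ and
\[
\bpi \circ \bp \coloneqq (\pi_1 \bp^1, \ldots, \pi_n \bp^n), \qquad \ba \circ \bR \coloneqq (a_1 \bR^1, \ldots, a_n \bR^n).
\]
Thus $\bpi \circ \bp$ spreads wealth over $n$ subportfolios. Their returns form the vector $\bm$ with entries $m_i \coloneqq \langle \bp^i, \bR^i \rangle > 0$. Products of vectors, such as $\ba \bm$, are taken componentwise. The following conditions on a family $(G : \cD_n \to \R)_{n \geq 1}$ are understood to hold in all dimensions and for all admissible arguments.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=*]
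\item\label{A1} \emph{Measurability:} $G$ is jointly measurable for Lebesgue measure on the affine hull of $\cD_n$.
\item\label{A2} \emph{Permutation invariance:} $G(\bpi, \bR)$ is unchanged when the same permutation is applied to the entries of $\bpi$ and of $\bR$.
\item\label{A3} \emph{Support:} $G(\bpi, \bR) = G(\bpi, \bR')$ whenever $\bR$ and $\bR'$ agree on $\supp(\bpi)$.
\item\label{A4} \emph{Vanishing:} $G(\bpi, \bR) = 0$ whenever $\bR$ is constant on $\supp(\bpi)$.
\item\label{A5} \emph{General chain rule:} $G(\bpi \circ \bp, \ba \circ \bR) = G(\bpi, \ba \bm) + \sum_{i=1}^n \pi_i G(\bp^i, \bR^i)$.
\item\label{A6} \emph{Num\'eraire invariance:} $G(\bpi, a\bR) = G(\bpi, \bR)$ for all scalars $a > 0$.
\item\label{A7} \emph{Chain rule:} $G(\bpi \circ \bp, \bR) = G(\bpi, \bm) + \sum_{i=1}^n \pi_i G(\bp^i, \bR^i)$.
\end{enumerate}

\begin{lemma} \label{lem:axioms}
Conditions \ref{A4} and \ref{A5} imply \ref{A6} and \ref{A7}.
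\end{lemma}
\begin{proof}
For $n = 1$, the first term on the right of \ref{A5} vanishes by \ref{A4}, leaving \ref{A6}. The choice $\ba = (1, \ldots, 1)$ gives \ref{A7}.
\end{proof}

\begin{proposition}[Properties of $\Gamma$] \label{prop:properties}
For every $c \in \R$, the family $c\Gamma$ satisfies \ref{A1}--\ref{A7}.
\end{proposition}
\begin{proof}
It suffices to take $c = 1$. Conditions \ref{A1}--\ref{A4} are clear from the definition. With $i$ ranging over $\supp(\bpi)$ and $j$ over $\supp(\bp^i)$, both sides of \ref{A5} equal
\[
\log \Big( \sum_i \pi_i a_i m_i \Big) - \sum_i \pi_i \log a_i - \sum_{i} \sum_{j} \pi_i p^i_j \log R^i_j,
\]
because the terms $\pi_i \log m_i$ on the right cancel. Lemma \ref{lem:axioms} gives the rest.
\end{proof}

\section{Characterization theorem} \label{sec:characterization}

\subsection{Via rows and columns} \label{sec:proof}

\begin{theorem}[Characterization I of \cite{CW25}] \label{thm:main}
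For a family $(G : \cD_n \to \R)_{n \geq 1}$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $G$ satisfies \ref{A1}--\ref{A4}, together with either \ref{A5} or both \ref{A6} and \ref{A7}.
\item[(ii)] There is $c \in \R$ such that $G = c\Gamma$ on every $\cD_n$.
\end{itemize}
\end{theorem}

Proposition \ref{prop:properties} shows that (ii) implies (i). Assume (i) for the rest of this subsection. By Lemma \ref{lem:axioms}, \ref{A6} and \ref{A7} hold in either case. Let $\bw \coloneqq (\frac13, \frac23)$, and for $x, y, t > 0$ define
\[
B(x, y) \coloneqq G(\bw, (2x, y)), \qquad L(t) \coloneqq 3\,[B(t, 1) - B(1, t)].
\]
By \ref{A6}, we have
\begin{equation} \label{eqn:antisymmetric}
L(x/y) = 3\,[B(x, y) - B(y, x)].
\end{equation}
In particular, $L(1) = 0$ and $L(1/t) = -L(t)$.

\begin{lemma}[Difference identity] \label{lem:key}
For $\bpi \in \Delta_n$ and $\bX, \bY \in (0, \infty)^n$,
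\begin{equation} \label{eqn:key}
G(\bpi, \bX) - G(\bpi, \bY) = L\left( \frac{\langle \bpi, \bX \rangle}{\langle \bpi, \bY \rangle} \right) - \sum_{i=1}^n \pi_i L\left( \frac{X_i}{Y_i} \right).
\end{equation}
\end{lemma}
\begin{proof}
Consider a portfolio of $2n$ assets, arranged in an array with
\[
\text{weights} \quad
\begin{pmatrix} \frac13 \pi_1 & \frac23 \pi_1 \\ \vdots & \vdots \\ \frac13 \pi_n & \frac23 \pi_n \end{pmatrix}
\qquad \text{and returns} \quad
\begin{pmatrix} 2X_1 & Y_1 \\ \vdots & \vdots \\ 2X_n & Y_n \end{pmatrix}.
\]
Read by rows, the weights are $\bpi \circ (\bw, \ldots, \bw)$, and row $i$ has return $\frac23 (X_i + Y_i)$. Read by columns, they are $\bw \circ (\bpi, \bpi)$, and the columns have returns $2\langle \bpi, \bX \rangle$ and $\langle \bpi, \bY \rangle$. By \ref{A2}, the two readings give the same value of $G$. Expanding each by \ref{A7}, and using $G(\bpi, 2\bX) = G(\bpi, \bX)$, we get
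\begin{equation} \label{eqn:two.ways}
\begin{split}
&G\big(\bpi, \tfrac23 (\bX + \bY)\big) + \sum_{i=1}^n \pi_i B(X_i, Y_i) \\
&\qquad = B\big(\langle \bpi, \bX \rangle, \langle \bpi, \bY \rangle\big) + \tfrac13 G(\bpi, \bX) + \tfrac23 G(\bpi, \bY).
\end{split}
\end{equation}
Subtract from \eqref{eqn:two.ways} the same equation with $\bX$ and $\bY$ exchanged. The first term cancels. After multiplying by $3$ and applying \eqref{eqn:antisymmetric}, we are left with
\[
\sum_{i=1}^n \pi_i L\left( \frac{X_i}{Y_i} \right) = L\left( \frac{\langle \bpi, \bX \rangle}{\langle \bpi, \bY \rangle} \right) - G(\bpi, \bX) + G(\bpi, \bY). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Step 1: $G$ is the Jensen gap of $L$.} Let $(\bpi, \bR) \in \cD_n$. In \eqref{eqn:key}, take $\bY = (1, \ldots, 1)$, and let $\bX$ be $\bR$ with any zero entries replaced by $1$. By \ref{A3} and \ref{A4},
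\begin{equation} \label{eqn:gap}
G(\bpi, \bR) = L(\langle \bpi, \bR \rangle) - \sum_{i \in \supp(\bpi)} \pi_i L(R_i).
\end{equation}

{\it Step 2: $L$ turns products into sums.} Given $x, y > 0$, take
\[
\bpi = (\tfrac13, \tfrac13, \tfrac13), \qquad \bX = (x, xy, 1), \qquad \bY = (1, x, xy).
\]
Since $\bX$ is a permutation of $\bY$, we have $\langle \bpi, \bX \rangle = \langle \bpi, \bY \rangle$ and, by \ref{A2}, $G(\bpi, \bX) = G(\bpi, \bY)$. Hence \eqref{eqn:key} reduces to $L(x) + L(y) + L(1/(xy)) = 0$, that is,
\begin{equation} \label{eqn:Cauchy}
L(xy) = L(x) + L(y).
\end{equation}

{\it Step 3: $L$ is measurable.} By \ref{A1} and \ref{F1}, there are $0 < u < v$ for which $t \mapsto G((1-t, t), (u, v))$ is Lebesgue measurable on $(0,1)$. By \eqref{eqn:gap},
\[
L((1-t)u + tv) = G((1-t, t), (u, v)) + (1-t) L(u) + t L(v),
\]
so $L$ is Lebesgue measurable on $(u, v)$. By \eqref{eqn:Cauchy}, the same holds on each interval $(au, av)$ with $a > 0$, and countably many of these cover $(0, \infty)$. Now \ref{F2} gives $L = c \log$, and \eqref{eqn:gap} becomes $G = c\Gamma$.
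\end{proof}

\begin{remark}[Choice of weights]
The factor $2$ in the definition of $B$ makes the row returns symmetric in $\bX$ and $\bY$, which is why the first term of \eqref{eqn:two.ways} cancels. The weights are unequal so that the last two terms do not cancel as well. Any weights $(s, 1-s)$ with $0 < s < 1$ and $s \neq \frac12$ would serve, with returns $(x/s, y/(1-s))$.
\end{remark}

\begin{remark}[Role of measurability]
Condition \ref{A1} enters only in Step 3, and only for $n = 2$. Without it, the solutions are exactly the families \eqref{eqn:gap} in which $L$ satisfies \eqref{eqn:Cauchy}. Necessity is Steps 1 and 2. For sufficiency, note that the verification of \ref{A2}--\ref{A7} in Proposition \ref{prop:properties} uses no property of the logarithm other than \eqref{eqn:Cauchy}.
\end{remark}

\subsection{Relative entropy on the open simplex} \label{sec:relative.entropy}
When $\bpi$ has positive entries, so does the array of weights in Lemma \ref{lem:key}. The argument therefore also gives the result proved in \cite[Appendix B]{CW25}, with less measurability than is assumed there. This subsection is not needed for Theorem \ref{thm:main}.

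\begin{corollary}[Characterization of relative entropy]
Let $(I : \Delta_n^\circ \times \Delta_n^\circ \to \R)_{n \geq 1}$ be invariant under simultaneous permutations of the entries of its two arguments, vanish on the diagonal, and satisfy
\begin{equation} \label{eqn:I.chain}
I(\bp \circ \bmu \,\|\, \bq \circ \bnu) = I(\bp \,\|\, \bq) + \sum_{i=1}^n p_i I(\bmu^i \,\|\, \bnu^i)
\end{equation}
for all $\bp, \bq \in \Delta_n^\circ$ and $\bmu^i, \bnu^i \in \Delta_{k_i}^\circ$. Suppose that $I(\bp \,\|\, \cdot)$ is Lebesgue measurable for two distinct points $\bp \in \Delta_2^\circ$. Then there is $c \in \R$ such that $I(\bp \,\|\, \bq) = c \sum_{i} p_i \log (p_i/q_i)$ for all $n$ and all $\bp, \bq \in \Delta_n^\circ$.
\end{corollary}
\begin{proof}
On $\Delta_n^\circ \times (0, \infty)^n$, set $G(\bpi, \bR) \coloneqq I(\bpi \,\|\, \bpi \bR / \langle \bpi, \bR \rangle)$. On these domains \ref{A2}, \ref{A4} and \ref{A6} are immediate, while \ref{A7} follows from \eqref{eqn:I.chain} and the factorization
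\[
\frac{\pi_i p^i_j R^i_j}{\langle \bpi, \bm \rangle} = \frac{\pi_i m_i}{\langle \bpi, \bm \rangle} \cdot \frac{p^i_j R^i_j}{m_i}.
\]
For positive weights and returns, the proofs of Lemma \ref{lem:key} and of Steps 1 and 2 stay within these domains and do not use \ref{A3}. They provide a solution $L$ of \eqref{eqn:Cauchy} with
\[
I(\bp \,\|\, \bq) = G\big(\bp, (q_i/p_i)_{i}\big) = \sum_{i=1}^n p_i \,[L(p_i) - L(q_i)].
\]
By hypothesis, $t \mapsto s L(t) + (1-s) L(1-t)$ is then measurable on $(0,1)$ for two distinct values of $s$. A linear combination of these two functions equals $L(t)$. So $L$ is measurable on $(0,1)$, and we conclude as in Step 3 that $L = c \log$.
\end{proof}

\section{Conclusion} \label{sec:conclusion}
The characterization of the excess growth rate comes down to the identity \eqref{eqn:key}, which needs only permutation invariance, num\'eraire invariance and two applications of the chain rule. Its brevity suggests two questions.
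\begin{enumerate}
\item[1.] The number of applications of the axioms in Lemma \ref{lem:key} does not grow with $n$. If the axioms hold only up to a small error, what is the best bound, uniform in $n$, on the distance from $G$ to an exact solution?
\item[2.] Campbell and Wong ask for meaningful deformations of the excess growth rate \cite[Section 5]{CW25}. For which deformed chain rules does the comparison of rows and columns still produce a generator in closed form?
\end{enumerate}

\end{document}
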